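\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Zb}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\IJac}{J}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\tr}{tr}

\title{Irrationality of the Klein quartic $3$-fold\\ using the Riemann-Hurwitz formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Farb's theorem that no product of Jacobians of curves is isomorphic, with its polarization, to the intermediate Jacobian of the Klein quartic $3$-fold. This $3$-fold has a group of $305$ symmetries. Because $305$ is prime to $6$, such an isomorphism and the Riemann-Hurwitz formula would give $305\leq 5\cdot 30$.
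\end{abstract}

\section{Introduction}

The {\em Klein quartic $3$-fold} is the smooth complex hypersurface $X\subset\Pb^4$ with equation
\[x_0^3x_1+x_1^3x_2+x_2^3x_3+x_3^3x_4+x_4^3x_0=0.\]
Like every smooth quartic $3$-fold, it has $h^{3,0}=0$ and $h^{2,1}=30$. The intersection form therefore makes its {\em intermediate Jacobian}
\[\IJac(X):=H^{2,1}(X)^*/H_3(X;\Zb)\]
a principally polarized abelian variety (p.p.a.v.) of dimension $30$. The purpose of this note is to simplify the proof of the following result of Farb \cite{F}.

\begin{theorem}[{\bf Not a product of Jacobians}]
\label{theorem:main}
There is no isomorphism of p.p.a.v.\ between $\IJac(X)$ and a product of one or more Jacobians of smooth projective curves.
\end{theorem}

By Clemens-Griffiths (\cite{CG}, Corollary 3.26), a smooth projective $3$-fold can be rational only if its intermediate Jacobian is such a product. These products form a Zariski closed subset of the moduli space of p.p.a.v.\ \cite{Ho}, and the period map on the irreducible family of smooth quartics is algebraic \cite{Bo}. So, as in \cite{F}, one obtains:

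\begin{corollary}[{\bf Irrationality}]
\label{cor:irrational}
Neither $X$ nor the general smooth quartic $3$-fold is rational.
\end{corollary}

\bigskip
\noindent
{\bf Context. }Corollary \ref{cor:irrational} is a special case of the theorem of Iskovskih-Manin \cite{IM}, whose method does not involve $\IJac(X)$. The strategy of showing that an intermediate Jacobian is too symmetric to come from curves is Beauville's \cite{B1,B2}. Farb applied it to $X$, using a group of order $305$ whose elements of order $61$ appear in Gonz\'alez-Aguilera--Liendo \cite{GL}. We use the same group, and the two classical facts on which the strategy rests: the Torelli theorem for curves and unique decomposition of p.p.a.v.

The proof in \cite{F} quotes three more theorems: that automorphisms of a hypersurface act faithfully on its cohomology; Wiman's bound $4g+2$ for cyclic groups acting on a curve of genus $g$; and Schweizer's bound $9(g-1)$ for metacyclic groups of odd order \cite{S1}. None of these is needed here, nor is the analysis of isotypic factors and their wreath products. What matters is that the order of the group is prime to $6$. For such groups the constant $84$ in Hurwitz's bound drops to $5$, with no group theory at all, and one inequality then handles every product at once. The bound $5(g-1)$ is known (Schweizer \cite{S2}, Theorem 4.2; Example 4.1 there records the earlier case of nonabelian groups of order $pq$). We prove it below in a few lines.

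The other close precedent is Beauville's proof for the Klein {\em cubic} (\cite{B1}, \S 3.3), which can be adapted to $X$. It excludes a single Jacobian by four applications of the Lefschetz fixed point formula, and then excludes products by a separate argument with rational representations of a cyclic group. We borrow only the first of these four applications, to see that one automorphism acts nontrivially.

\section{Proof of Theorem \ref{theorem:main}}

Curves are smooth, projective and connected, and automorphisms of a p.p.a.v.\ preserve the origin and the polarization. The two classical facts mentioned above are as follows.

\begin{description}
\item[Torelli.] If $C$ has genus at least $2$, then the natural map $\Aut(C)\to\Aut(\Jac(C))$ is injective, and its image has index at most $2$ (\cite{M}, Theorem 12.1).

\item[Unique decomposition.] If a p.p.a.v.\ $A$ is a product $B_1\times\cdots\times B_r$ of nonzero Jacobians, then every automorphism of $A$ permutes the subvarieties $B_i$. Indeed, the $B_i$ are determined by the irreducible components of the theta divisor (\cite{CG}, Lemma 3.20 and Corollary 3.23; see also \cite{B1}, \S 3.1).
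\end{description}

\begin{lemma}
\label{lemma:five}
Let $C$ be a curve of genus $g\geq 1$, and let $H\subset\Aut(\Jac(C))$ be a nontrivial subgroup of order prime to $6$. Then $|H|\leq 5(g-1)$.
\end{lemma}

\begin{proof}
An elliptic curve has $2$, $4$ or $6$ automorphisms, so $g\geq 2$. As $|H|$ is odd, Torelli identifies $H$ with a subgroup of $\Aut(C)$. Suppose that $C/H$ has genus $h$ and that $C\to C/H$ has $k$ branch points, of orders $m_1,\dots,m_k>1$. Each $m_j$ divides $|H|$, so $m_j\geq 5$. With $n:=2h-2+k$, the Riemann-Hurwitz formula reads
\[\frac{2g-2}{|H|}=n-\sum_{j=1}^k\frac1{m_j}.\]
The left side is positive, so the integer $n$ is at least $1$. Since $k\leq n+2$, the right side is at least $n-(n+2)/5\geq 2/5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Modulo $61$ the number $-3$ has order $5$, its powers being $1,-3,9,-27,20$. For a primitive $61$st root of unity $\zeta$, the maps
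\begin{align*}
\phi([x_0:\cdots:x_4])&:=[\zeta x_0:\zeta^{-3}x_1:\zeta^{9}x_2:\zeta^{-27}x_3:\zeta^{20}x_4],\\
\psi([x_0:\cdots:x_4])&:=[x_1:x_2:x_3:x_4:x_0]
\end{align*}
preserve $X$, have orders $61$ and $5$, and satisfy $\psi\phi\psi^{-1}=\phi^{-3}$. They thus generate a group $G$ of order $305$ in which the centralizer of $\phi$ is $\langle\phi\rangle$. By functoriality $G$ acts on the p.p.a.v.\ $\IJac(X)$.

The five eigenvalues of $\phi$ are distinct, so its fixed points on $X$ are the five coordinate points, each of index $1$. Outside degree $3$, the rational homology of $X$ consists of one copy of $\Qb$ in each of the degrees $0,2,4,6$, on which $\phi$ acts trivially. The Lefschetz formula gives $5=4-\tr(\phi\,|\,H_3(X;\Qb))$. The trace is negative, so $\phi$ acts nontrivially on $\IJac(X)$.

Now assume that $\IJac(X)$ is a product of nonzero Jacobians. By unique decomposition $G$ permutes the factors. There are at most $30$ of them, so $\phi$, having prime order $61$, preserves each one. Choose a factor $B$ on which $\phi$ acts nontrivially, and let $H\subset G$ be its stabilizer.

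The action of $H$ on $B$ is faithful. Indeed, its kernel $K$ and $\langle\phi\rangle$ are normal subgroups of $H$ with trivial intersection, so they commute. Hence $K$ lies in the centralizer $\langle\phi\rangle$ of $\phi$, and so $K=1$.

Lemma \ref{lemma:five} now gives $|H|<5\dim B$. The $G$-orbit of $B$ consists of $[G:H]$ factors of $\IJac(X)$, all of the same dimension. Therefore
\[305=[G:H]\cdot|H|<5\,[G:H]\dim B\leq 5\dim\IJac(X)=150,\]
a contradiction.
\end{proof}

\begin{remark}
All that was used about $\dim\IJac(X)$ is that it is less than $61$. So $G$ cannot act faithfully on any product of Jacobians of dimension less than $61$. This is sharp: $G$ acts faithfully on $\Zb/61\Zb$ by affine maps, and hence on $E^{61}$, for any elliptic curve $E$, by permuting the factors.
\end{remark}

\end{document}
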